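\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\nb}{\nabla}
\newcommand{\nbg}{\nabla_{\Gamma}}
\newcommand{\lb}{\Delta_{\Gamma}}
\newcommand{\mat}{\partial^{\bullet}}
\newcommand{\dt}{\partial_\tau}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}

\title{Surfaces driven by diffusion on the surface without regularization:\\ well-posedness and convergence of finite elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a closed surface whose normal velocity is a function $V=g(u,\nbg u)$ of the solution $u$ of a parabolic equation on the surface. This law contains no smoothing term and was suspected to be ill-posed. We prove that it is locally well-posed for every smooth $g$, and that it is the limit, with rate $O(\beta)$, of the laws $V=-\beta H+g$ regularized by mean curvature. We give a linearly implicit evolving surface finite element method with error $O(\tau+h^k)$ for every polynomial degree $k\ge1$, uniformly as $\beta\to0$ and including $\beta=0$. For $g=g(u)$ and $k\ge2$ we also prove that the method of Kov\'acs, Li, Lubich and Power Guerra converges when its elliptic regularization is removed. The analysis rests on a cancellation in the evolution equation of $V+H$ and on a discrete parabolic estimate of Meyers type.
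\end{abstract}

\section{Introduction}

The evolving surface finite element method (ESFEM) of Dziuk and Elliott \cite{DE07} is well understood for parabolic equations on surfaces with prescribed motion; see \cite{DE13}. In models of growth \cite{BEM,ES} the solution of the parabolic equation drives the motion. The basic problem is to find a closed surface $\Ga(t)\subset\R^3$ and a function $u$ on it such that
\begin{equation}\label{P}
\mat u+uVH-\lb u=f(u,\nbg u),\qquad V=-\beta H+g(u,\nbg u).
\end{equation}
Here $V$ is the normal velocity, $H$ the mean curvature, and $\mat$ the time derivative along normal trajectories. The curvature term, with a small $\beta>0$, is added in computations as a regularization.

Kov\'acs, Li, Lubich and Power Guerra \cite{KLLP} gave the first convergence proof for a solution-driven surface. They singled out the case $\beta=0$ as the simplest coupling, but doubted that it is well-posed. They replaced it by the elliptically regularized law $v-\alpha\lb v=g\nu$ for the velocity vector, and proved error bounds for elements of degree $k\ge2$ with constants that depend on $\alpha>0$.

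The later theory also relies on a smoothing term. Time discretizations of the elliptically regularized law are analysed in \cite{KL}. For laws with a non-degenerate curvature term, convergence is proved in \cite{KLL20,EGK} for closed surfaces and $k\ge2$, in \cite{DS} for graphs, and in \cite{PS,BDS} for curves; short-time existence is proved in \cite{ABG}. The convergence results \cite{BHL,BGV} need no smoothing, but there the velocity field is prescribed. We know of no well-posedness or convergence theorem for \eqref{P} with $\beta=0$, and of no estimate that is uniform as $\beta\to0$. The difficulty is that $H$ enters the equation for $u$, while $\mat H=-\lb V-|A|^2V$ (with the Weingarten map $A$) contains third derivatives of $u$ and has no dissipation of its own.

In this paper we show that no regularization is needed.
\begin{itemize}
\item Problem \eqref{P} with $\beta=0$ is locally well-posed for all smooth $f$ and $g$, with no sign or smallness condition. The solution depends Lipschitz continuously on the data and on $\beta$, and it exists as long as the curvature and the $C^2$ norm of $u$ stay bounded (Theorem~\ref{thm:wp}).
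\item A linearly implicit ESFEM converges with order $\tau+h^k$ for all $k\ge1$, including linear elements. The constants are uniform as $\beta\to0$ (Theorem~\ref{thm:full}).
\item For $g=g(u)$, the method of \cite{KLLP} itself converges with order $h^k$ at $\alpha=0$, for $k\ge2$ (Theorem~\ref{thm:direct}).
\end{itemize}

Every flow is a forced mean curvature flow, $V=-H+K$, with forcing $K=V+H$. Our main observation is that for \eqref{P} the highest derivatives cancel in the evolution equation of $K$. At $\beta=0$ a transport equation remains, and it becomes an ordinary differential equation if the points of the surface are given a suitable tangential velocity.

The variable $K$ is analogous to the effective velocity for compressible viscous fluids \cite{BD,Ha}. The idea of evolving the normal vector by a parabolic equation is taken from \cite{KLL19,KLL20}. The proof of Theorem~\ref{thm:direct} measures errors by projection onto the exact surface, an idea of Bai and Li \cite{BL}. To reach low polynomial degrees we prove a discrete analogue of Meyers' estimate \cite{Me}. Its proof adapts the argument of Auscher, Bortz, Egert and Saari \cite{ABES1,ABES2}, which combines Kaplan's hidden coercivity \cite{Ka} with \v{S}ne\u{\i}berg's theorem \cite{Sn}. In contrast to discrete maximal regularity results such as \cite{LS}, it needs no spatial regularity of the coefficients.

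The paper is organized as follows. Section~\ref{sec:problem} derives an extended system and describes the discretizations. Section~\ref{sec:main} states the results, and Section~\ref{sec:wp} proves well-posedness. Section~\ref{sec:aux} contains the discrete Meyers estimate, which is used in the error analyses of Sections~\ref{sec:full} and~\ref{sec:direct}. Section~\ref{sec:ext} treats anisotropic laws and systems.

Boldface is reserved for nodal vectors and finite element matrices. The letters $c$ and $C$ denote generic positive constants.

\section{Problem formulation and evolving surface finite element discretizations}\label{sec:problem}

\subsection{Basic notions and notation}

Let $\Ga^0\subset\R^3$ be a smooth closed surface. An evolving surface $\Ga(t)$ is given by a smooth family of immersions $X(\cdot,t):\Ga^0\to\R^3$, and functions on $\Ga(t)$ are identified with their pull-backs to $\Ga^0$. We write $\nu$ for the outer normal and $\nbg=(D_1,D_2,D_3)^T$ for the tangential gradient, with $(\nbg\phi)_{ij}=D_i\phi_j$ for vector-valued $\phi$. Further, $A=\nbg\nu$ and $H=\operatorname{tr}A$. If $\partial_tX=V\nu+b$ with tangential $b$, then $\partial_t\phi=\mat\phi+b\cdot\nbg\phi$.

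With $p=\nbg u$ we have the identities
\begin{gather}
\mat\nu=-\nbg V,\qquad \mat H=-\lb V-|A|^2V,\qquad \lb\nu=\nbg H-|A|^2\nu,\label{id1}\\
\mat p=\nbg\mat u-VAp+(p\cdot\nbg V)\nu,\label{id2}\\
\lb p=\nbg\lb u+HAp-2A^2p-(2A:\nbg p+p\cdot\nbg H)\nu.\label{id3}
\end{gather}
For \eqref{id1} see \cite[Section~2]{KLL20}, and for \eqref{id2} see \cite[Lemma~2.6]{DKM}. Formula \eqref{id3} follows from two applications of the rule $D_iD_j\phi-D_jD_i\phi=(A\nbg\phi)_j\nu_i-(A\nbg\phi)_i\nu_j$, together with $\nbg\cdot(Ap)=p\cdot\nbg H+A:\nbg p$.

\subsection{An extended system: strong and weak formulation}

Throughout, $f,g:\R\times\R^3\to\R$ are smooth and $0\le\beta\le\frac12$. We use the unknowns
\[
Z=(u,p,\nu)\in\R^7,\qquad K=V+H,\qquad Y=(Z,K).
\]
With $f$ and $g$ evaluated at $(u,p)$, we regard
\[
H=\frac{K-g}{1-\beta},\qquad V=\frac{g-\beta K}{1-\beta},\qquad r=f-uVH
\]
as functions of $Y$. Subscripts on $g$ and $r$ denote partial derivatives. We set
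\begin{equation}\label{W}
b=-r_K(I-\nu\nu^T)g_p-(g_p\cdot\nu)p,\qquad W=V\nu+b.
\end{equation}
Since $r_K=-u\big((1+\beta)g-2\beta K\big)/(1-\beta)^2$, the velocity $W=W(Z,\beta K)$ depends on $K$ only through $\beta K$.

\begin{lemma}\label{lem:ext}
A smooth solution of \eqref{P} satisfies
\begin{align}
\mat u-\lb u&=r,\label{eu}\\
\mat p-\lb p&=\nbg r+(p\cdot\nbg K)\nu+Q,\label{ep}\\
\mat\nu-\lb\nu&=|A|^2\nu-\nbg K,\label{en}\\
\mat K+b\cdot\nbg K-\beta\lb K&=N,\label{eK}
\end{align}
where $Q=2A^2p-KAp+2(A:\nbg p)\nu$ and, with $\zeta=(u,p)\in\R^4$,
\[
N=g_ur+g_p\cdot\big(r_u\nbg u+(\nbg p)r_p+Q\big)-\sum_{i,j}g_{\zeta_i\zeta_j}\nbg\zeta_i\cdot\nbg\zeta_j-(1-\beta)V|A|^2 .
\]
\end{lemma}

\begin{proof}
Equations \eqref{eu}--\eqref{en} follow directly from \eqref{P} and \eqref{id1}--\eqref{id3}. From $K=(1-\beta)H+g$, $(1-\beta)V=g-\beta K$ and \eqref{id1} we get
\[
\mat K-\beta\lb K=(\mat g-\lb g)-(1-\beta)V|A|^2 .
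\]
By the chain rule,
\[
\mat g-\lb g=g_u(\mat u-\lb u)+g_p\cdot(\mat p-\lb p)-\sum_{i,j}g_{\zeta_i\zeta_j}\nbg\zeta_i\cdot\nbg\zeta_j .
\]
We insert \eqref{eu}, \eqref{ep} and $\nbg r=r_K\nbg K+r_u\nbg u+(\nbg p)r_p$. The terms containing $\nbg K$ add up to $\big(r_Kg_p+(g_p\cdot\nu)p\big)\cdot\nbg K=-b\cdot\nbg K$.
\end{proof}

We call a parametrization \emph{adapted} if $\partial_tX=W$. A solution parametrized by $\widetilde X$ with tangential velocity $\widetilde b$ becomes adapted on composition with the flow of the smooth vector field $(d\widetilde X)^{-1}(b-\widetilde b)$ on $\Ga^0$. So we lose nothing by using adapted parametrizations from now on. If $g=g(u)$, then $b=0$ and the points move in the normal direction.

We now integrate by parts in the terms of \eqref{ep} and \eqref{en} that contain $\nbg r$ or $\nbg K$, using $\int_\Ga\nbg\cdot\psi=\int_\Ga H\nu\cdot\psi$. For all test functions $\varphi=(\varphi_u,\varphi_p,\varphi_\nu)$ and $\chi$ this gives
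\begin{equation}\label{weak}
\begin{aligned}
\int_\Ga\partial_tZ\cdot\varphi+\int_\Ga\nbg Z:\nbg\varphi&=\int_\Ga F:\nbg\varphi+\int_\Ga G\cdot\varphi,\\
\int_\Ga\partial_tK\,\chi+\beta\int_\Ga\nbg K\cdot\nbg\chi&=\int_\Ga N\chi,\\
\partial_tX&=W(Z,\beta K),
\end{aligned}
\end{equation}
where
\begin{align*}
F:\nbg\varphi&=-r\,\nbg\cdot\varphi_p-K\,p\cdot(\nbg\varphi_p)\nu+K\,\nbg\cdot\varphi_\nu,\\
G&=\big(r,\ (Hr-K\nbg\cdot p)\nu-KAp+Q,\ (|A|^2-KH)\nu\big)+(b\cdot\nbg)Z .
\end{align*}
In these formulas $A$ stands for the gradient of the unknown $\nu$. We will use only the following structure.
\begin{itemize}
\item[(S)] $W$ is a smooth function of $(Z,\beta K)$, and $F$ is a smooth function of $Y$. The terms $G$ and $N$ are polynomials of degree at most two in $\nbg Z$, with coefficients that are smooth in $Y$. All of them depend smoothly on $\beta\in[0,\frac12]$.
\end{itemize}
In particular, $\nbg K$ does not occur on the right-hand sides.

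We pull \eqref{weak} back to $\Ga^0$. Let $\nb$, $(\cdot,\cdot)$ and $\nu^0$ denote the gradient, the $L^2$ product and the normal on $\Ga^0$. For a Lipschitz parametrization $X$ put
\[
\xi=\nb X,\qquad \fg=\xi\xi^T+\nu^0(\nu^0)^T,\qquad m(\xi)=\sqrt{\det\fg},\qquad a(\xi)=m\,\fg^{-1}.
\]
Then $m$ is the area element and $\nbg\phi=\xi^T\fg^{-1}\nb\phi$. So \eqref{weak} becomes
\begin{equation}\label{pull}
\begin{aligned}
(m\,\partial_tZ,\varphi)+(a\nb Z,\nb\varphi)&=(\widetilde F(\xi,Y),\nb\varphi)+(\widetilde G(\xi,Y,\nb Z),\varphi),\\
(m\,\partial_tK,\chi)+\beta(a\nb K,\nb\chi)&=(\widetilde N(\xi,Y,\nb Z),\chi),\qquad \partial_tX=W(Z,\beta K).
\end{aligned}
\end{equation}
All coefficients are smooth as long as $m>0$, and $\widetilde G,\widetilde N$ are at most quadratic in $\nb Z$. We suppress their smooth dependence on the point of $\Ga^0$.

\subsection{Evolving surface finite elements}

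We take quasi-uniform, shape-regular triangulations of $\Ga^0$ of mesh size $h$, and isoparametric elements of degree $k\ge1$ as in \cite{Dem,KLLP}. Let $S_h\subset W^{1,\infty}(\Ga^0)$ be the finite element space lifted to $\Ga^0$, with nodal basis $(\phi_i)$ and interpolation operator $I_h$. We use the same symbols for vector-valued functions.

A nodal vector $\mathbf x=(x_i)$ defines $X_h=\sum_ix_i\phi_i$ and the piecewise polynomial surface $\Ga_h(\mathbf x)=X_h(\Ga^0)$. Its mass and stiffness matrices are
\[
\mathbf M(\mathbf x)_{il}=(m(\nb X_h)\phi_i,\phi_l),\qquad \mathbf A(\mathbf x)_{il}=(a(\nb X_h)\nb\phi_i,\nb\phi_l).
\]

\subsection{Full discretization of the extended system}

Let $t_j=j\tau$ and $\dt w^j=(w^j-w^{j-1})/\tau$. Let $\mathbf z$ and $\mathbf k$ be the nodal vectors of $Z_h,K_h\in S_h$. Let $\mathbf f(\mathbf x,\mathbf z,\mathbf k)$ and $\mathbf n(\mathbf x,\mathbf z,\mathbf k)$ be the right-hand sides of the first two equations of \eqref{weak}, evaluated on $\Ga_h(\mathbf x)$ with $Y_h=(Z_h,K_h)$ and tested with the basis functions. The method is
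\begin{equation}\label{scheme}
\begin{aligned}
\mathbf M(\mathbf x^{j-1})\,\dt\mathbf z^j+\mathbf A(\mathbf x^{j-1})\,\mathbf z^j&=\mathbf f(\mathbf x^{j-1},\mathbf z^{j-1},\mathbf k^{j-1}),\\
\mathbf M(\mathbf x^{j-1})\,\dt\mathbf k^j+\beta\mathbf A(\mathbf x^{j-1})\,\mathbf k^j&=\mathbf n(\mathbf x^{j-1},\mathbf z^{j-1},\mathbf k^{j-1}),\\
\dt X_h^j&=I_hW(Z_h^j,\beta K_h^j),
\end{aligned}
\end{equation}
with $X_h^0=I_hX(0)$ and $Y_h^0=I_hY(0)$. The matrices act componentwise. One step consists of eight scalar linear solves, with two symmetric positive definite matrices, and an explicit update of the nodes.

\subsection{The direct semidiscretization}

Let $\beta=0$ and $g=g(u)$. Write $(\cdot,\cdot)_h$, $\nb_h$ and $n_h$ for the $L^2$ product, the tangential gradient and the piecewise normal of $\Ga_h(t)=X_h(\Ga^0,t)$. The method of \cite{KLLP} with $\alpha=0$ determines $X_h,v_h,u_h\in S_h$ by
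\begin{equation}\label{direct}
\begin{aligned}
\frac{d}{dt}(u_h,\varphi)_h+(\nb_hu_h,\nb_h\varphi)_h&=(f(u_h,\nb_hu_h),\varphi)_h,\\
(v_h,\psi)_h&=(g(u_h)n_h,\psi)_h,\qquad \partial_tX_h=v_h,
\end{aligned}
\end{equation}
for all time-independent $\varphi,\psi\in S_h$. The initial values are $X_h(0)=I_hX(0)$ and $u_h(0)=I_hu(0)$.

\section{Statement of the main results}\label{sec:main}

Unless stated otherwise, norms are taken on $\Ga^0$. For $U=(X,Y)$ we put
\[
\|U\|_{\cH^s}^2=\|X\|_{H^{s+1}}^2+\|Y\|_{H^s}^2 .
\]
The \emph{data} of \eqref{P} are a smooth immersion $X^0$, a smooth function $u^0$ and a parameter $\beta\in[0,\frac12]$. They determine $U(0)$.

\begin{theorem}[Well-posedness]\label{thm:wp}
\begin{enumerate}
\item[(a)] For all data, including $\beta=0$, problem \eqref{P} has a unique maximal smooth solution in adapted parametrization, on an interval $[0,T_{\max})$ with $T_{\max}>0$.
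\item[(b)] Let $U^*$ be a solution on $[0,T]$ with parameter $\beta^*$. There are $\varepsilon>0$ and constants $C_s$ with the following property. For all data with $\|U(0)-U^*(0)\|_{\cH^3}+|\beta-\beta^*|\le\varepsilon$, the solution $U$ exists on $[0,T]$, and for every integer $s\ge3$
\[
\max_{0\le t\le T}\|U(t)-U^*(t)\|_{\cH^s}\le C_s\big(\|U(0)-U^*(0)\|_{\cH^s}+|\beta-\beta^*|\big).
\]
\item[(c)] If $\beta=0$ and $T_{\max}<\infty$, then $|u|+|\nbg u|+|\nbg\nbg u|+|A|$ is unbounded on $\Ga^0\times[0,T_{\max})$.
\end{enumerate}
\end{theorem}

The same norm appears on both sides in (b), so no derivatives are lost.

\begin{theorem}[Convergence of the full discretization]\label{thm:full}
Let $k\ge1$, $\beta\in[0,\frac12]$ and $C_0>0$, and let $U$ be a smooth solution on $[0,T]$. There are $q>2$, $h_0>0$ and $C$ such that for $h\le h_0$ and $\tau\le C_0h$ the method \eqref{scheme} is well defined for $t_j\le T$, and
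\begin{align*}
\max_{t_j\le T}\Big(\|X_h^j-X(t_j)\|_{W^{1,q}}+\|Y_h^j-Y(t_j)\|_{L^q}\Big)&\le C(\tau+h^k),\\
\Big(\tau\sum_{0<t_j\le T}\big(\|Z_h^j-Z(t_j)\|_{W^{1,q}}^q+\|\dt X_h^j-\partial_tX(t_j)\|_{W^{1,q}}^q\big)\Big)^{1/q}&\le C(\tau+h^k).
\end{align*}
The numbers $q,h_0,C$ depend on the solution only through upper bounds for finitely many derivatives of $U$ and a lower bound for $m(\nb X)$. They do not otherwise depend on $\beta$.
\end{theorem}

The first bound covers the concentration, its gradient, the normal and the mean curvature. Since $q>2$, both bounds imply the corresponding $H^1$ and $L^2$ bounds.

The two theorems combine as follows. Fix $X^0$ and $u^0$, and let $T$ be any time below the maximal time of the unregularized problem. By Theorem~\ref{thm:wp}(b), the constants in Theorem~\ref{thm:full} are uniform for $\beta$ in some interval $[0,\beta_0]$. The numerical solution with parameter $\beta$ then approximates the unregularized solution with error $O(\beta+\tau+h^k)$, with no relation between $\beta$ and $h$.

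For the last theorem, let $d(\cdot,t)$ be the signed distance to an embedded surface $\Ga(t)$ and $\pi(\cdot,t)$ the closest point projection. We put $\rho=d(X_h,t)$, and $\widehat\phi=\phi(\pi(X_h,t),t)$ for a function $\phi$ on $\Ga(t)$.

\begin{theorem}[Convergence of the direct method]\label{thm:direct}
Let $k\ge2$, $\beta=0$ and $g=g(u)$, and let $U$ be a smooth solution on $[0,T]$ with embedded surfaces. There are $q>2$, $h_0>0$ and $C$ such that for $h\le h_0$ the solution of \eqref{direct} exists on $[0,T]$, and
\[
\max_{0\le t\le T}\Big(\|\rho\|_{W^{1,q}}+\|n_h-\widehat\nu\|_{L^q}+\|X_h-X\|_{L^q}+\|u_h-\widehat u\|_{L^q}\Big)+\|u_h-\widehat u\|_{L^q(0,T;W^{1,q})}\le Ch^k .
\]
\end{theorem}

We make no claim about the direct method for $k=1$ or for gradient-dependent $g$. These cases are covered by the method \eqref{scheme}.

\section{Stability of the continuous problem and proof of Theorem~\ref{thm:wp}}\label{sec:wp}

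\subsection{Stability estimate}

Let $\nb^2$ be the covariant Hessian of $\Ga^0$. The strong form of \eqref{pull} is
\begin{equation}\label{strong}
\begin{aligned}
\partial_tZ&=\fg^{-1}:\nb^2Z+\Phi(\xi,\nb\xi,Y,\nb Y),\\
\partial_tK&=\beta\big(\fg^{-1}:\nb^2K+\Psi(\xi,\nb\xi,\nb K)\big)+m^{-1}\widetilde N(\xi,Y,\nb Z),\\
\partial_tX&=W(Z,\beta K),
\end{aligned}
\end{equation}
with smooth functions $\Phi$ and $\Psi$. We use the Gagliardo--Nirenberg and Moser inequalities for products and compositions; see \cite[Chapter~13, \S3]{Ta}.

\begin{lemma}\label{lem:stab}
Let $U^*$ be smooth on $\Ga^0\times[0,T]$ with $m(\nb X^*)>0$, and let it satisfy \eqref{strong} up to an additive defect $\mathcal D$. There are $\varepsilon_0>0$ and $C_s$ such that every smooth solution $U$ of \eqref{strong} with $\|U-U^*\|_{\cH^3}\le\varepsilon_0$ on $[0,t]\subset[0,T]$ satisfies
\[
\|(U-U^*)(t)\|_{\cH^s}^2\le C_s\Big(\|(U-U^*)(0)\|_{\cH^s}^2+\int_0^t\|\mathcal D\|_{\cH^s}^2\Big),\qquad s\ge3 .
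\]
The constants depend on $T$, on bounds for the derivatives of $U^*$ and on a lower bound for $m(\nb X^*)$, but not on $\beta$.
\end{lemma}

\begin{proof}
Let $E=U-U^*=(E_X,E_Z,E_K)$. By Sobolev embedding, for small $\varepsilon_0$ the quantities $\xi,\nb\xi,Y,\nb Y$ are uniformly bounded and $m$ is bounded below. We subtract the equations and apply Moser's composition estimate. Apart from the components of $\mathcal D$, this gives
\begin{align*}
\partial_tE_Z-\fg^{-1}:\nb^2E_Z&=R_1,&\|R_1\|_{H^{s-1}}&\le C\|E\|_{\cH^s},\\
\partial_tE_K-\beta\fg^{-1}:\nb^2E_K&=\beta R_2+R_3,&\|R_2\|_{H^{s-1}}&\le C\|E\|_{\cH^s},\\
&&\|R_3\|_{H^s}&\le C\big(\|E\|_{\cH^s}+\|E_Z\|_{H^{s+1}}\big),\\
\partial_tE_X&=R_4,&\|R_4\|_{H^{s+1}}&\le C\big(\|E_Z\|_{H^{s+1}}+\beta\|E_K\|_{H^{s+1}}\big).
\end{align*}
Here $\fg$ is the metric of $X$. The bounds for $R_3$ and $R_4$ use (S).

Integration by parts gives $|(R,\phi)_{H^s}|\le C\|R\|_{H^{s-1}}\|\phi\|_{H^{s+1}}$. Since $\fg^{-1}$ is uniformly elliptic and Lipschitz, integration by parts and Moser's commutator estimate also give G\aa rding's inequality in the form
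\[
(\fg^{-1}:\nb^2\phi,\phi)_{H^s}\le-c\|\phi\|_{H^{s+1}}^2+C\|\phi\|_{H^s}^2+C\|\fg^{-1}\|_{H^s}^2\|\nb\phi\|_{L^\infty}^2 .
\]
For $\phi=E_Z$ or $E_K$ we have
\[
\|\fg^{-1}\|_{H^s}\|\nb\phi\|_{L^\infty}\le C(1+\|E\|_{\cH^s})\|E\|_{\cH^3}\le C\|E\|_{\cH^s}.
\]
We test the three equations with $E_Z$, $E_K$ and $E_X$ in $H^s$, $H^s$ and $H^{s+1}$, respectively. With Young's inequality and $\beta^2\le\beta$,
\[
\frac d{dt}\|E\|_{\cH^s}^2+c\|E_Z\|_{H^{s+1}}^2+c\beta\|E_K\|_{H^{s+1}}^2\le C\big(\|E\|_{\cH^s}^2+\|\mathcal D\|_{\cH^s}^2\big).
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}

Uniqueness follows for every $\beta$ from Lemma~\ref{lem:stab} with $\mathcal D=0$ and a continuity argument.

\emph{(i) Short-time existence for $\beta>0$.} Write the surface as a normal graph of height $\eta$ over $X^0$. Then \eqref{P} takes the form
\[
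\partial_t\eta=\beta\fg^{-1}:\nb^2\eta+\Phi_1(\eta,\nb\eta,u,\nb u),\qquad
\partial_tu=\fg^{-1}:\nb^2u+\Phi_2(\eta,\nb\eta,\nb^2\eta,u,\nb u),
\]
with $\fg=\fg(\eta,\nb\eta)$. We seek $\eta\in C^{2+\gamma',1+\gamma'/2}$ and $u\in C^{2+\gamma,1+\gamma/2}$ with $0<\gamma<\gamma'<1$. In these spaces both $\Phi_1$ and $\Phi_2$ are of lower order. Hence the usual contraction argument, based on the scalar Schauder estimates \cite[Chapter~IV]{LSU}, gives a solution for a short time. Repeated use of these estimates shows that it is smooth. We then pass to the adapted parametrization.

We note a continuation principle. If a solution on $[0,t')$ is bounded in every $\cH^s$ and $m$ is bounded below, then it converges in $C^\infty$ as $t\to t'$. It therefore extends beyond $t'$, provided that short-time existence is known for its parameter $\beta$.

\emph{(ii) Existence for $\beta=0$.} Fix $X^0$ and $u^0$, and let $U_\beta$ be the maximal solution for $\beta>0$. Apply Lemma~\ref{lem:stab} with the time-independent function $U^*=U_\beta(0)$, whose defect is bounded uniformly in $\beta$. For $t\le1$, and as long as $\|U_\beta-U_\beta(0)\|_{\cH^3}\le\varepsilon_0$, we get
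\[
\|U_\beta(t)-U_\beta(0)\|_{\cH^s}^2\le C_s'\,t\qquad(s\ge3).
\]
Choose $T_*\le1$ with $C_3'T_*<\varepsilon_0^2$. By the continuation principle, all $U_\beta$ exist on $[0,T_*]$, with uniform bounds for all derivatives and a uniform lower bound for $m$.

Now apply the lemma with $U^*=U_{\beta'}$. Its defect in the system with parameter $\beta$ is $O(|\beta-\beta'|)$ in every $\cH^s$, and so is the difference of the initial values. Hence $U_\beta$ is a Cauchy family in $C([0,T_*];\cH^s)$ for every $s$ as $\beta\to0$. By \eqref{strong} the time derivatives converge too. Problem \eqref{P} and the relations defining $p,\nu,K$ pass to the limit. This proves (a).

\emph{(iii) Proof of (b).} The solution $U^*$ has defect $O(|\beta-\beta^*|)$ in the system with parameter $\beta$. For small $\varepsilon$, Lemma~\ref{lem:stab} with $s=3$ shows that $\|U-U^*\|_{\cH^3}$ cannot reach $\varepsilon_0$ in $[0,T]$. The lemma then gives the stated bound for all $s$, and the continuation principle gives existence on $[0,T]$.

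\emph{(iv) Proof of (c).} Suppose that the stated quantity is bounded. Then $Y$, $\nbg Z$ and $\nbg W$ are bounded, since $W=W(Z)$ for $\beta=0$. The metric satisfies $-C\fg\le\partial_t\fg\le C\fg$, so $\xi$ and $\fg^{-1}$ are bounded. Hence $\Theta=(\xi,Y)$ and $\nb Z$ are bounded. We write the first equation of \eqref{pull} as
\[
\partial_tZ=\nb\cdot\big(\fg^{-1}\nb Z-m^{-1}\widetilde F\big)-\nb(m^{-1})\cdot(a\nb Z-\widetilde F)+m^{-1}\widetilde G,
\]
test with $Z$ in $H^s$, and integrate by parts once.

Apart from the dissipative term, every term is bounded by $\|Z\|_{H^{s+1}}$ times the $L^2$ norm of a product of bounded factors and derivatives of $\Theta$ and $\nb Z$. Such a product contains at most $s$ derivatives, of which $i\le s-1$ fall on $\nb Z$. By the Gagliardo--Nirenberg inequality its norm is at most
\[
C(1+\|U\|_{\cH^s})^{1-i/s}(1+\|Z\|_{H^{s+1}})^{i/s}.
\]
Moser's estimate gives $\|\partial_tK\|_{H^s}+\|\partial_tX\|_{H^{s+1}}\le C(1+\|U\|_{\cH^s}+\|Z\|_{H^{s+1}})$. Young's inequality now yields $\frac d{dt}\|U\|_{\cH^s}^2\le C(1+\|U\|_{\cH^s}^2)$ for every $s\ge3$. The solution extends beyond $T_{\max}$, which is a contradiction. \qed

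\section{Auxiliary results for the stability analysis: a discrete Meyers estimate}\label{sec:aux}

We use the standard inverse estimates on $S_h$, and the interpolation bound \cite{Dem}
\[
\|\phi-I_h\phi\|_{L^\infty}+h\|\nb(\phi-I_h\phi)\|_{L^\infty}\le Ch^{k+1}\qquad\text{for smooth }\phi .
\]
We also use that the $L^2$ projection onto $S_h$, with any measurable weight between $1/\Lambda$ and $\Lambda$, is bounded in $L^s$ and $W^{1,s}$ for $1\le s\le\infty$, uniformly in $h$; cf.\ \cite{CT}. Indeed, the mass matrix is sparse and uniformly well conditioned, so the entries of its inverse decay exponentially. This gives the $L^s$ bound. Comparison with a quasi-interpolant and an inverse estimate give the $W^{1,s}$ bound. The same holds for piecewise linear functions on a uniform grid in $\R$.

For a sequence we write $\|R\|_{\ell^s_n}=(\tau\sum_{j=1}^n|R^j|^s)^{1/s}$. A prime denotes the conjugate exponent.

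\begin{lemma}\label{lem:meyers}
For every $\Lambda\ge1$ there is $q\in(2,3)$ such that for all $T,\Lambda_1>0$ there are $C,\tau_0>0$, independent of $h$, with the following property. Let $\delta\in[0,1]$, $\tau\le\tau_0$ and $n\tau\le T$. Let $m^j$ be measurable functions and $a^j$ measurable symmetric matrices on $\Ga^0$, with values and eigenvalues in $[1/\Lambda,\Lambda]$. Suppose that
\begin{equation}\label{mreg}
\tau\sum_{j=2}^n|\dt m^j|^q\le\Lambda_1^q\qquad\text{a.e.\ on }\Ga^0 .
\end{equation}
Let $e^j\in S_h$ with $e^0=0$, and numbers $R_0^j,R_1^j\ge0$, satisfy
\[
|(m^j\dt e^j,\varphi)+\delta(a^j\nb e^j,\nb\varphi)|\le\sqrt\delta R_1^j\|\nb\varphi\|_{L^{q'}}+R_0^j\|\varphi\|_{L^{q'}}
\]
for all $\varphi\in S_h$ and $1\le j\le n$. Then
\begin{equation}\label{meyers}
\|e\|_{\ell_n^\infty(L^q)}+\sqrt\delta\,\|\nb e\|_{\ell^q_n(L^q)}\le C\big(\|R_1\|_{\ell_n^q}+\|R_0\|_{\ell_n^{q/2}}+\|e\|_{\ell_n^{q/2}(L^q)}\big).
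\end{equation}
\end{lemma}

We use standard facts on complex interpolation \cite{BeL} and the following quantitative form of \v{S}ne\u{\i}berg's theorem \cite{Sn}, \cite[Theorem~1.3.25]{Eg}. \emph{Let $L$ be a linear map between two interpolation couples, with norm at most $M$ at both endpoints. Suppose that $L$ is invertible between the complex interpolation spaces of parameter $\theta=\frac12$, with inverse bounded by $M$. Then $L$ is invertible for $|\theta-\frac12|\le\theta_0$, with inverse bounded by $M'$, where $\theta_0>0$ and $M'$ depend only on $M$.}

\begin{proof}[Proof of Lemma~\ref{lem:meyers}]
We may assume $\delta>0$. Indeed, if the hypothesis holds with $\delta=0$, then it holds for every $\delta>0$ with $R_1^j=\Lambda\sqrt\delta\|\nb e^j\|_{L^q}$, and we can let $\delta\to0$. Functions are complex-valued in this proof, and all constants are independent of $h,\tau,\delta$.

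\emph{(i) Function spaces.} For $1<s<\infty$ let $\mathbb E_s$ be the space of functions on $\R\times\Ga^0$ with norm
\[
\|\phi\|_{\mathbb E_s}=\|\phi\|_{L^s(\Ga^0;H^{1/2,s}(\R))}+\sqrt\delta\,\|\nb\phi\|_{L^s(\R\times\Ga^0)},
\]
where $H^{1/2,s}$ is the Bessel potential space. On $\R\times\R^2$, with frequency variables $(\omega,\zeta)$, the multiplier $((1+\omega^2)^{1/2}+\delta|\zeta|^2)^{1/2}$ maps the corresponding space isomorphically onto $L^s$, by the Marcinkiewicz multiplier theorem. The constants do not depend on $\delta$, by dilation in space. By charts and a partition of unity, $\mathbb E_s$ is a retract of a finite product of such spaces. So the $\mathbb E_s$ are reflexive, and they and their antiduals form complex interpolation scales, uniformly in $\delta$.

We identify a sequence $(\phi^j)_{j\in\mathbb Z}$ in $S_h$ with its piecewise linear interpolant in time, and call the space of these functions $\cS$. On $\cS$, the $\ell^s$ and $L^s$ norms in time are equivalent. Let $\Pi$ be the $L^2(\R\times\Ga^0)$ projection onto $\cS$. It is the product of the projections in time and in space, so it is uniformly bounded on each $\mathbb E_s$.

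For $2<q<3$ we have the one-dimensional embeddings $H^{1/2,q}\subset L^\infty$ and $H^{1/2,q'}\subset L^{(q/2)'}$. With Minkowski's inequality they give, for $\phi\in\cS$,
\begin{equation}\label{emb}
\|\phi\|_{\ell^\infty(L^q)}\le C\|\phi\|_{\mathbb E_q},\qquad \|\phi\|_{\ell^{(q/2)'}(L^{q'})}\le C\|\phi\|_{\mathbb E_{q'}} .
\end{equation}

\emph{(ii) The time derivative.} For a scalar sequence $\mu$ let $[\mu]=\|\mu\|_{\ell^\infty}+\|\dt\mu\|_{\ell^2}$. Consider $\tau\sum_j\mu^j\dt e^j\overline{\phi^j}$ for scalar piecewise linear functions $e,\phi$ on $\R$. For every $\lambda\in(1,\infty)$ this sum is bounded by $C[\mu]\|e\|_{W^{1,\lambda}}\|\phi\|_{L^{\lambda'}}$. Summation by parts and $W^{1,2}\subset L^\infty$ show that it is also bounded by $C[\mu]\|e\|_{L^2}\|\phi\|_{W^{1,2}}$.

We compose with the projection in time and apply bilinear interpolation with parameter $\frac12$. This gives the bound $C[\mu]\|e\|_{H^{1/2,s}}\|\phi\|_{H^{1/2,s'}}$ with $\frac1s=\frac14+\frac1{2\lambda}$, that is, for all $s\in(\frac43,4)$. Integrating over $\Ga^0$, we find for $e,\phi\in\cS$ and functions $\mu^j$ on $\Ga^0$
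\begin{equation}\label{mu}
\Big|\tau\sum_j(\mu^j(\dt e^j+e^j),\phi^j)\Big|\le C\,\operatorname*{ess\,sup}_{\Ga^0}[\mu]\;\|e\|_{\mathbb E_s}\|\phi\|_{\mathbb E_{s'}} .
\end{equation}

\emph{(iii) An estimate on the whole line.} For coefficients defined for all $j\in\mathbb Z$ let
\[
B(e,\phi)=\tau\sum_j\Big((m^j(\dt e^j+e^j),\phi^j)+\delta(a^j\nb e^j,\nb\phi^j)\Big).
\]
Suppose first that $m^j=m^*$ does not depend on $j$. By \eqref{mu}, $B$ is bounded on $(\cS\cap\mathbb E_s)\times(\cS\cap\mathbb E_{s'})$ for $\frac32\le s\le3$.

Let $\mathcal Fe(\omega)$, $|\omega|<\pi/\tau$, be the Fourier series of the sequence $e$. The symbol of $\dt$ is $z=(1-\mathrm e^{-\mathrm i\omega\tau})/\tau$. It satisfies $\operatorname{Re}z\ge0$ and $|z|\ge2|\omega|/\pi$, and $\operatorname{Im}z$ has the sign of $\omega$. Let $J$ be the operator on $\cS\cap\mathbb E_2$ with symbol $1+\mathrm i\kappa\operatorname{sgn}\omega$, where $\kappa=1/(2\Lambda^2)$. Then
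\[
\operatorname{Re}\big((z+1)(1-\mathrm i\kappa\operatorname{sgn}\omega)\big)=1+\operatorname{Re}z+\kappa|\operatorname{Im}z|\ge\kappa(1+|z|).
\]
The gradient term of $\operatorname{Re}B(e,Je)$ is at least $\delta(\Lambda^{-1}-\kappa\Lambda)\|\nb e\|_{\ell^2(L^2)}^2$. For piecewise linear functions, $\|e\|^2_{H^{1/2,2}}$ is equivalent to $\int(1+|\omega|)|\mathcal Fe|^2d\omega$. Therefore
\[
\operatorname{Re}B(e,Je)\ge c\|e\|_{\mathbb E_2}^2 .
\]
We extend $B$ to the whole space by
\[
\widetilde B(e,\phi)=B(\Pi e,\Pi\phi)+\langle(I-\Pi)e,(I-\Pi)\phi\rangle_{\mathbb E_2},
\]
using the natural inner product of $\mathbb E_2$. This form defines a bounded operator $\mathbb E_s\to\mathbb E_{s'}^*$ for $\frac32\le s\le3$. For $s=2$ the operator is uniformly invertible, by the Lax--Milgram lemma applied after composition with the isomorphism $J\Pi+I-\Pi$.

Since $\mathbb E_2=[\mathbb E_{3/2},\mathbb E_3]_{1/2}$, \v{S}ne\u{\i}berg's theorem gives $q\in(2,3)$ such that
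\begin{equation}\label{infsup}
\|e\|_{\mathbb E_q}\le C\sup\big\{|B(e,\phi)|:\ \phi\in\cS,\ \|\phi\|_{\mathbb E_{q'}}\le1\big\},\qquad e\in\cS\cap\mathbb E_q .
\end{equation}
Here $q$ and $C$ depend on the coefficients only through $\Lambda$. By \eqref{mu} there is $\varepsilon_1>0$ such that \eqref{infsup} remains true, with $2C$, whenever $[m-m^*]\le\varepsilon_1$ almost everywhere.

\emph{(iv) Localization in time.} Choose $\vartheta>0$ with $\Lambda_1(\vartheta^{1-1/q}+\vartheta^{1/2-1/q})\le\varepsilon_1$, and let $\tau_0=\min(\vartheta/4,1)$. Take a Lipschitz partition of unity on $[0,T]$ with supports in intervals of length $\vartheta/2$. Let $\chi$ be one of its members, and put $w^j=\chi(t_j)e^j$.

Let $j_0$ and $j_1$ be the first and last index in $\{1,\dots,n\}$ for which $\chi(t_j)$ or $\chi(t_{j-1})$ is nonzero. Then $w^{j_0-1}=0$, and
\[
\dt w^j=\chi(t_j)\dt e^j+e^{j-1}\dt\chi(t_j).
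\]
Outside $[j_0,j_1]$, redefine $m^j$ and $a^j$ by constant extension. By \eqref{mreg} and H\"older's inequality, $[m-m^{j_0}]\le\varepsilon_1$.

Put $w^j=0$ for $j<j_0$. For $j>j_1$ define $w^j$ by the homogeneous equation
\[
(m^j(\dt w^j+w^j),\varphi)+\delta(a^j\nb w^j,\nb\varphi)=0\qquad\text{for all }\varphi\in S_h .
\]
This sequence decays geometrically, so $w\in\cS\cap\mathbb E_q$. It coincides with $\chi(t_j)e^j$ for $1\le j\le n$, because $w^{j_1}=0$ if $j_1<n$. The hypothesis and \eqref{emb} give
\[
|B(w,\phi)|\le C\big(\|R_1\|_{\ell_n^q}+\|R_0\|_{\ell_n^{q/2}}+\|e\|_{\ell_n^{q/2}(L^q)}\big)\|\phi\|_{\mathbb E_{q'}} .
\]
We apply \eqref{infsup} and \eqref{emb} to $w$ and sum over the partition of unity. This proves \eqref{meyers}.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $q>2$ and $n\tau\le T$. For nonnegative sequences $\cE$ and $\epsilon$ put $\cN_l=\|\cE\|_{\ell_l^\infty}+\|\epsilon\|_{\ell_l^q}$. Suppose that
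\[
\cN_l\le C_1\big(\eta+\|\cE\|_{\ell_l^q}+\|\epsilon\|_{\ell_l^{q/2}}\big)\qquad\text{for all }l\le n,
\]
and that $\tau\le(2C_1)^{-q}$. Then $\cN_n\le C\eta$, where $C$ depends only on $C_1$, $q$ and $T$.
\end{lemma}

\begin{proof}
Let $\vartheta=(2C_1)^{-q}$ and $0\le(l-l')\tau\le\vartheta$. Splitting the sums at $l'$, we get from H\"older's inequality
\[
\|\cE\|_{\ell_l^q}+\|\epsilon\|_{\ell_l^{q/2}}\le T^{1/q}\cN_{l'}+\vartheta^{1/q}\cN_l .
\]
Hence $\cN_l\le2C_1(\eta+T^{1/q}\cN_{l'})$. We iterate this at most $2T/\vartheta+1$ times, starting from $\cN_0=0$.
\end{proof}

Both lemmas hold in continuous time, with derivatives and integrals in place of differences and sums. For Lemma~\ref{lem:gronwall} the proof is the same. For Lemma~\ref{lem:meyers}, let $e$ and $m$ be $C^1$ in time and $R_0,R_1$ continuous. Apply the lemma to the sequence $e(t_j)$ and let $\tau\to0$ with $h$ fixed; the additional residual tends to zero.

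\section{Proof of Theorem~\ref{thm:full}}\label{sec:full}

Choose $\Lambda$ such that $m(\nb X)$ and the eigenvalues of $a(\nb X)$ lie in $[2/\Lambda,\Lambda/2]$ for the exact solution. Let $q$ be given by Lemma~\ref{lem:meyers}, and put $\sigma=\frac12-\frac1q>0$ and $\eta=\tau+h^k$. The errors
\[
e_X^j=X_h^j-I_hX(t_j),\qquad e^j=(e_Z^j,e_K^j)=Y_h^j-I_hY(t_j)
\]
vanish for $j=0$. We set
\[
\cE^j=\|e^j\|_{L^q},\qquad \epsilon^j=\cE^j+\|\nb e_Z^j\|_{L^q}+\sqrt\beta\,\|\nb e_K^j\|_{L^q},\qquad \cN_n=\|\cE\|_{\ell^\infty_n}+\|\epsilon\|_{\ell^q_n}.
\]
We prove by induction that
\begin{equation}\label{ind}
\cN_n\le h^{1-\sigma}.
\end{equation}
Assume this for $n-1$. No constant below depends on $n$ or $\beta$. Since $2/q=1-2\sigma$, an inverse estimate gives
\begin{equation}\label{inf}
\|e\|_{\ell^\infty_{n-1}(L^\infty)}+\|\nb e_Z\|_{\ell^q_{n-1}(L^\infty)}\le Ch^{\sigma}.
\end{equation}

\emph{(A) The surface.} The last equation of \eqref{scheme} gives
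\[
\dt e_X^j=I_h\big(W(Z_h^j,\beta K_h^j)-W(Z(t_j),\beta K(t_j))\big)+I_h\big(\partial_tX(t_j)-\dt X(t_j)\big).
\]
The second term is $O(\tau)$ in $W^{1,\infty}$. The nodal values of the first term are $\psi_i=W(y_i+w_i)-W(y_i)$, where $y_i$ and $w_i$ are the nodal values of $(Z,\beta K)$ and $(e_Z,\beta e_K)$ at time $t_j$. For $j<n$ the $w_i$ are bounded, by \eqref{inf}. So for two nodes $i,i'$ of one element,
\[
|\psi_i|\le C|w_i|,\qquad |\psi_i-\psi_{i'}|\le C|w_i-w_{i'}|+Ch|w_i| .
\]
By equivalence of norms on the reference element, and since $\beta\le\sqrt\beta$, we obtain for $j<n$
\begin{equation}\label{ex}
\|\dt e_X^j\|_{W^{1,q}}\le C(\epsilon^j+\tau),\qquad \|e_X^j\|_{W^{1,q}}\le C\big(\tau+\|\epsilon\|_{\ell_j^{q/2}}\big).
\end{equation}
With the induction hypothesis, $\tau\le C_0h$ and an inverse estimate, this yields
\[
\|\nb e_X\|_{\ell^\infty_{n-1}(L^\infty)}+\|\nb\dt e_X\|_{\ell^q_{n-1}(L^\infty)}\le Ch^\sigma .
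\]
Hence, for small $h$, the coefficients
\[
m^j=m(\nb X_h^{j-1}),\qquad a^j=a(\nb X_h^{j-1}),\qquad 1\le j\le n,
\]
have values and eigenvalues in $[1/\Lambda,\Lambda]$. They also satisfy \eqref{mreg} with a fixed $\Lambda_1$. In particular, step $n$ of the method is well defined.

\emph{(B) Error equations.} Pulled back to $\Ga^0$, the method is the Galerkin form of \eqref{pull}, with the same coefficient functions. We subtract \eqref{pull} at time $t_{j-1}$. For $\varphi,\chi\in S_h$,
\begin{align*}
(m^j\dt e_Z^j,\varphi)+(a^j\nb e_Z^j,\nb\varphi)&=(P_1^j,\nb\varphi)+(P_0^j,\varphi),\\
(m^j\dt e_K^j,\chi)+\beta(a^j\nb e_K^j,\nb\chi)&=\beta(Q_1^j,\nb\chi)+(Q_0^j,\chi).
\end{align*}
Let a subscript $h$ denote evaluation at the numerical solution of step $j-1$, and let all other unindexed quantities be exact values at $t_{j-1}$. Then
\begin{align*}
P_1^j&=\widetilde F_h-\widetilde F+a\nb Z-a^j\nb I_hZ(t_j),&P_0^j&=\widetilde G_h-\widetilde G+m\,\partial_tZ-m^j\dt I_hZ(t_j),\\
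Q_1^j&=a\nb K-a^j\nb I_hK(t_j),&Q_0^j&=\widetilde N_h-\widetilde N+m\,\partial_tK-m^j\dt I_hK(t_j).
\end{align*}
The arguments $\nb X_h^{j-1}$ and $Y_h^{j-1}$ stay in a fixed compact set on which the coefficients are smooth. Moreover, $\widetilde G$ and $\widetilde N$ are at most quadratic in $\nb Z$. With the interpolation bounds we therefore have, pointwise,
\begin{align*}
|P_1^j|+|Q_1^j|&\le C\big(\eta+|\nb e_X^{j-1}|+|e^{j-1}|\big),\\
|P_0^j|+|Q_0^j|&\le C\big(\eta+|\nb e_X^{j-1}|+|e^{j-1}|+|\nb e_Z^{j-1}|+|\nb e_Z^{j-1}|^2\big).
\end{align*}

\emph{(C) Combination.} Let $l\le n$. By \eqref{inf}, the quadratic term satisfies
\[
\big\||\nb e_Z|^2\big\|_{\ell_{l-1}^{q/2}(L^q)}\le\|\nb e_Z\|_{\ell^q_{l-1}(L^\infty)}\|\nb e_Z\|_{\ell^q_{l-1}(L^q)}\le Ch^\sigma\cN_l .
\]
We apply Lemma~\ref{lem:meyers} with $\delta=1$ to the components of $e_Z$, and with $\delta=\beta$ to $e_K$. Together with \eqref{ex} this gives
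\[
\cN_l\le C\big(\eta+\|\cE\|_{\ell^q_l}+\|\epsilon\|_{\ell_l^{q/2}}+h^\sigma\cN_l\big).
\]
For small $h$ the last term is absorbed, and Lemma~\ref{lem:gronwall} yields $\cN_n\le C\eta$. Since $\eta\le(C_0+1)h$, this implies \eqref{ind} for small $h$ and closes the induction.

Thus $\cN_n\le C\eta$ for all $t_n\le T$, and \eqref{ex} holds for all steps. Adding the interpolation errors proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:direct}}\label{sec:direct}

We take $\Lambda$, $q$ and $\sigma$ as in Section~\ref{sec:full}. The exact velocity is $v=g(u)\nu$. We consider the finite element functions
\[
E=X_h-I_hX,\qquad \rho_h=I_h\rho,\qquad e=u_h-I_h\widehat u,\qquad z=v_h-I_h\widehat v .
\]
The first three vanish at $t=0$. Put
\[
\cE=h^k+\|E\|_{L^q}+\|\rho_h\|_{W^{1,q}}+\|e\|_{L^q}.
\]
Since $k\ge2$, for small $h$ there is a maximal interval $[0,t^*)\subset[0,T]$, with $t^*>0$, on which the solution exists and $\cE<h^{2-\sigma}$. We work on this interval. Inverse estimates give
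\begin{equation}\label{inf2}
\|E\|_{L^\infty}+\|\rho_h\|_{W^{1,\infty}}+\|e\|_{L^\infty}\le Ch^{1+\sigma},\qquad \|\nb E\|_{L^\infty}+\|\nb e\|_{L^\infty}\le Ch^\sigma .
\end{equation}

\subsection{Interpolation and geometric estimates}

For Lipschitz $\Psi$, $\varphi\in S_h$ and $1\le s\le\infty$ we have
\begin{equation}\label{super}
\|(I-I_h)(\Psi\varphi)\|_{L^s}+h\|\nb(I-I_h)(\Psi\varphi)\|_{L^s}\le Ch\|\Psi\|_{W^{1,\infty}}\|\varphi\|_{L^s}.
\end{equation}
To see this, subtract one value of $\Psi$ on each element and use an inverse estimate.

If $\Phi$ is smooth near the exact surface, then $\Phi(X_h)=\Phi(X)+\Psi\cdot E+\Psi\cdot(I_hX-X)$ with a uniformly Lipschitz $\Psi$. The last term vanishes at the nodes. Hence
\begin{equation}\label{tame}
\|(I-I_h)\Phi(X_h)\|_{L^s}+h\|\nb(I-I_h)\Phi(X_h)\|_{L^s}\le Ch\big(h^k+\|E\|_{L^s}\big).
\end{equation}
This applies to $\rho$, $\widehat u$ and $\widehat v$. With $\omega=|\rho|+|\nb\rho|$ we obtain
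\begin{equation}\label{om}
\|\omega\|_{L^q}+\|u_h-\widehat u\|_{L^q}\le C\cE,\qquad \|\nb(u_h-\widehat u)\|_{L^q}\le\|\nb e\|_{L^q}+C\cE,\qquad \|\omega\|_{L^\infty}\le Ch .
\end{equation}

The map $\pi(X_h,t)$ is close to $X$ in $W^{1,\infty}$, so it is a bi-Lipschitz parametrization of $\Ga(t)$. Since $X_h=\pi(X_h,t)+\rho\widehat\nu$, the gradients of $X_h$ and $\pi(X_h,t)$ differ by $O(\omega)$ pointwise. The area element, the normal and the tangential gradient are smooth functions of the gradient of the parametrization. Therefore, for smooth $\phi$ on $\Ga(t)$,
\begin{equation}\label{geo}
|n_h-\widehat\nu|+|\nb_h\widehat\phi-\widehat{\nbg\phi}|\le C\omega,\qquad 1-n_h\cdot\widehat\nu=\tfrac12|n_h-\widehat\nu|^2\le Ch\,\omega .
\end{equation}
In the same way, the divergence theorem on $\Ga(t)$ gives, for Lipschitz vector fields $\psi$,
\begin{equation}\label{div}
\big|(\nb_h\cdot\psi,1)_h-(\widehat H\widehat\nu,\psi)_h\big|\le C\int_{\Ga^0}\omega\,(|\psi|+|\nb\psi|).
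\end{equation}

\subsection{Estimates for the surface}

Let $P_h$ be the orthogonal projection onto $S_h$ for $(\cdot,\cdot)_h$. Then $z=P_hR$ with $R=g(u_h)n_h-I_h\widehat v$. By \eqref{tame}--\eqref{geo}, $\|R\|_{L^q}\le C\cE$. Since $\partial_tE=z+I_h(\widehat v-v)$, we get
\begin{equation}\label{vel}
\|z\|_{L^q}+\|\partial_tE\|_{L^q}+\|v_h-\widehat v\|_{L^q}+h\|\nb(v_h-\widehat v)\|_{L^q}\le C\cE,\qquad \|\nb v_h\|_{L^\infty}\le C .
\end{equation}
The last bound follows from $v_h=I_hv+\partial_tE$ and an inverse estimate.

The normal component of $z$ is one derivative better. From $\nb d=\nu\circ\pi$ and $\partial_td=-V\circ\pi$ we have $\partial_t\rho=\widehat\nu\cdot(v_h-\widehat v)$, and so $\partial_t\rho_h=I_h(\widehat\nu\cdot z)$. For $\varphi\in S_h$ we test the equation $z=P_hR$ with $I_h(\widehat\nu\varphi)$ and obtain
\[
(\partial_t\rho_h,\varphi)_h=(\widehat\nu\cdot R,\varphi)_h+\big(z-R,(I-I_h)(\widehat\nu\varphi)\big)_h-\big((I-I_h)(\widehat\nu\cdot z),\varphi\big)_h .
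\]
By \eqref{super}, the last two terms are bounded by $Ch\cE\|\varphi\|_{L^{q'}}$. Moreover,
\[
\widehat\nu\cdot R=g(u_h)-g(\widehat u)+g(u_h)(n_h\cdot\widehat\nu-1)+\widehat\nu\cdot(\widehat v-I_h\widehat v).
\]
Here the last two terms are $O(h\cE)$ in $L^q$, by \eqref{geo} and \eqref{tame}. By duality and the $L^{q'}$ stability of $P_h$,
\[
\big\|\partial_t\rho_h-P_h\big(g(u_h)-g(\widehat u)\big)\big\|_{L^q}\le Ch\cE .
\]
An inverse estimate, the $W^{1,q}$ stability of $P_h$ and \eqref{om} now give
\begin{equation}\label{rho}
\|\partial_t\rho_h\|_{W^{1,q}}\le C\big(\cE+\|\nb e\|_{L^q}\big).
\end{equation}

\subsection{Estimates for the surface PDE}

Fix $\varphi\in S_h$. We write $\approx$ for equality up to a term bounded by $C\cE\|\varphi\|_{W^{1,q'}}$. Let $\bar u=u\circ\pi$. Then $\nb\bar u\cdot\nb d=0$, and $\partial_t\bar u=\mat u$ on $\Ga(t)$. Hence
\begin{equation}\label{ut}
\partial_t\widehat u=(\partial_t\bar u)(X_h)+\nb\bar u(X_h)\cdot(v_h-\widehat v)=\widehat{\mat u}+O(|\rho|+|v_h-\widehat v|).
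\end{equation}
By \eqref{geo}, $\nb_h\cdot\widehat v=\widehat{VH}+O(\omega)$. Next,
\[
\big(\widehat u\,\nb_h\cdot(v_h-\widehat v),\varphi\big)_h=(\nb_h\cdot\psi,1)_h-\big(v_h-\widehat v,\nb_h(\widehat u\varphi)\big)_h\approx0,\qquad \psi=\widehat u\varphi\,(v_h-\widehat v),
\]
by \eqref{div}, \eqref{vel} and $\omega\le Ch$. The Leibniz formula therefore gives
\[
\frac d{dt}(\widehat u,\varphi)_h=(\partial_t\widehat u+\widehat u\,\nb_h\cdot v_h,\varphi)_h\approx\big(\widehat{\mat u}+\widehat{uVH},\varphi\big)_h .
\]
From \eqref{geo} and \eqref{div} with $\psi=\varphi\,\widehat{\nbg u}$ we also get $(\nb_h\widehat u,\nb_h\varphi)_h\approx-(\widehat{\lb u},\varphi)_h$. Let $\widehat f$ be the lift of $f(u,\nbg u)$. By \eqref{P},
\[
\frac d{dt}(\widehat u,\varphi)_h+(\nb_h\widehat u,\nb_h\varphi)_h\approx(\widehat f,\varphi)_h .
\]
We may replace $\widehat u$ by $I_h\widehat u$ on the left. Indeed, $\nb_h\cdot v_h$ is bounded, $\|(I-I_h)\widehat u\|_{W^{1,q}}\le C\cE$ by \eqref{tame}, and $\|(I-I_h)\partial_t\widehat u\|_{L^q}\le C\cE$ by the first equality in \eqref{ut}, \eqref{tame} and \eqref{vel}.

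We subtract the result from \eqref{direct}. The arguments of $f$ are bounded by \eqref{inf2}, so \eqref{om} and \eqref{geo} yield
\begin{equation}\label{eu2}
\big|(\partial_te,\varphi)_h+(\nb_he,\nb_h\varphi)_h\big|\le C\cE\|\nb\varphi\|_{L^{q'}}+C\big(\cE+\|\nb e\|_{L^q}\big)\|\varphi\|_{L^{q'}} .
\end{equation}

\subsection{Combination}

By \eqref{inf2} and \eqref{vel}, the coefficients $m(\nb X_h)$ and $a(\nb X_h)$ satisfy the assumptions of Lemma~\ref{lem:meyers} in continuous time. We apply it to \eqref{eu2} with $\delta=1$, and integrate \eqref{vel} and \eqref{rho} in time. With $\epsilon=\cE+\|\nb e\|_{L^q}$ we obtain, for $t<t^*$,
\[
\|\cE\|_{L^\infty(0,t)}+\|\epsilon\|_{L^q(0,t)}\le C\big(h^k+\|\cE\|_{L^q(0,t)}+\|\epsilon\|_{L^{q/2}(0,t)}\big).
\]
By Lemma~\ref{lem:gronwall} the left-hand side is at most $Ch^k$, which is less than $\frac12h^{2-\sigma}$ for small $h$. The discrete surface stays non-degenerate by \eqref{inf2}, so the solution of the ordinary differential equation \eqref{direct} can be continued. Hence $t^*=T$. The theorem follows from \eqref{om} and \eqref{geo}. \qed

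\section{Extension to other velocity laws}\label{sec:ext}

The proofs of Theorems~\ref{thm:wp} and~\ref{thm:full} use only the structure (S) and the triangular form of the graph equations in Section~\ref{sec:wp}. Both persist in the following two situations, and so do the theorems.

\emph{Anisotropic laws.} Let $g=g(u,\nbg u,\nu)$. By \eqref{en}, the proof of Lemma~\ref{lem:ext} produces the additional term $g_\nu\cdot(|A|^2\nu-\nbg K)$. We add $(I-\nu\nu^T)g_\nu$ to $b$ and $(g_\nu\cdot\nu)|A|^2+g_p\cdot Ar_\nu$ to $N$, and we take $\zeta=(u,p,\nu)$.

\emph{Reaction--diffusion systems.} Let a further species $w$ satisfy $\mat w+wVH-D\lb w=f_2$ with a constant $D>0$. The reaction terms may depend on $u$, $w$ and their gradients, and $g=g(u,\nbg u,w)$. We append $w$ and $p_2=\nbg w$ to $Z$. With $r_2=f_2-wVH$ and $S=V+DH$, which are functions of $Y$, formulas \eqref{id2} and \eqref{id3} give
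\[
\mat p_2-D\lb p_2=\nbg r_2+(p_2\cdot\nbg S)\nu+2DA^2p_2-SAp_2+2D(A:\nbg p_2)\nu .
\]
This has the form of \eqref{ep}. The chain rule terms in $N$ now include the new variables, and $N$ gains the term $g_w\big((D-1)\nbg\cdot p_2+r_2\big)$. So (S) holds, with the stiffness term multiplied by $D$ in the new components. The criterion in Theorem~\ref{thm:wp}(c) then involves both species. Any finite number of species can be added in this way.

Theorem~\ref{thm:direct} extends to $g=g(u,w)$, by applying \eqref{eu2} to each species. In particular, the tumour growth model of \cite{BEM,ES} is well-posed without its curvature regularization, and both methods converge for it.

\end{document}
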